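\documentclass[leqno]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,natbib,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\Lag}{\mathcal L}
\newcommand{\B}{\mathcal B}
\newcommand{\bx}{\mathbf x}
\newcommand{\bu}{\mathbf u}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\htheta}{\hat\theta}
\newcommand{\stheta}{\tilde\theta}
\newcommand{\lev}{\mathrm{lev}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\width}{w}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator*{\argmin}{argmin}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
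\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\inner{\langle}{\rangle}

\title{The Exact Error of Least Squares with Error in Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Synthetic controls and counterfactual forecasts are fit by constrained least squares on noisy covariates.
Hirshberg (2021) bounded the distance from the fitted coefficients to oracle coefficients when the signal
matrix has low approximate rank. For gaussian noise with separable covariance and a positive Tikhonov penalty,
we determine this distance up to an additive term of parametric order, with no condition on the signal,
the convex constraint set, or the number of covariates. We do so by coupling the whole coefficient vector
to an explicit surrogate. The coupling extends to unpenalized least squares under a margin condition.
For non-gaussian noise, we prove an upper bound that implies Hirshberg's and needs no rank condition.
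Both results give new conditions for normality of the synthetic control estimator.
\end{abstract}

\section{Introduction}
Many treatment effect estimators for panel data regress one noisy series on many others.
The data are an $n\times p$ matrix $X=A+\varepsilon$ and a vector $y=b+\nu$, with deterministic signal $[A,b]$
and mean-zero noise $[\varepsilon,\nu]$. Coefficients $\htheta$ are chosen from a convex set by least squares,
often with a Tikhonov penalty. Inference rests on comparing them to the oracle coefficients $\stheta$
that minimize the expected loss.

\citet{hirshberg} bounded $\htheta-\stheta$ without a restricted eigenvalue condition. That bound is one-sided
and grows with the approximate rank of $A$. For unconstrained regression, it does not apply once $p$ is large
relative to $n$ and the penalty. We ask how large the error actually is, for an arbitrary signal
and constraint set.

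\paragraph{The Exact Error.}
For gaussian noise and a positive penalty, Theorem~\ref{thm:exact} gives a number $s_\star$ such that the
coefficient error is $s_\star+O_P(s_0)$. Here $s_0$ has the order of the standard error in a regression on one
covariate. It involves no rank, width, or dimension $p$. The theorem describes the whole law of $\htheta$
to the same accuracy. A refined version covers predictions and unpenalized least squares.

\paragraph{An Upper Bound without Rank.}
For more general noise and any penalty, Theorem~\ref{thm:upper} bounds the error using gaussian widths alone.
It implies Theorem~1 of \citet{hirshberg}. On the $\ell_1$-ball, it extends the fourth-root rate found there
to signals of full rank.

\medskip
We review related work in Section~\ref{sec:related}, state our results in Section~\ref{sec:ls}, and explain
the main argument in Section~\ref{sec:sketch}. Section~\ref{sec:sc} treats synthetic control.
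Complete proofs are in the appendix.

\section{Related Work}\label{sec:related}
\subsection{High-dimensional regression with error-in-variables}
Corrections to the lasso for noisy covariates attain fast rates under sparsity and restricted eigenvalue
conditions \citep{loh,datta}. The closest result we know without such conditions is that of \citet{hirshberg},
whose estimator and oracle we adopt. Our proof of Theorem~\ref{thm:upper} keeps that paper's decomposition of the loss
and borrows an increment argument from \citet{liaw}.

\subsection{Exact risk for gaussian designs}
Surrogates calibrated by a few scalar equations are familiar from the convex gaussian min-max theorem
\citep{gordon,stojnic,toh}. The usual argument deduces closeness of minimizers from concentration of the optimal value.
It gives accuracy of order $n^{-1/4}$ at best on the scale where $s_0\asymp n^{-1/2}$ \citep[e.g.,][]{cmw}.
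That is too coarse here, since the error we want to measure is often itself of order about $n^{-1/4}$.

\citet{han} goes further for a centered isotropic design without penalty, a case with $A=0$.
He obtains the asymptotic risk under any convex constraint down to the parametric rate times a logarithmic factor,
allowing non-gaussian $\nu$, and leaves an optimal non-asymptotic remainder open.
For gaussian $\nu$, Theorem~\ref{thm:refined} gives a remainder of parametric order with no logarithm.
Recent extensions to matrix variables \citep{ghane} and to non-gaussian features \citep{zhang} are asymptotic.

Our proof uses three further ideas from the literature. Solving calibration equations by optimizing in a
Hilbert space appears in \citet{cmw} and \citet{bellec}. Comparing processes at a random index with prescribed law
goes back to Fernique; see \citet{liu} and \citet{vanhandel}. The waist inequality is due to \citet{gromov},
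and \citet{ghane} also draw on it in their work on min-max comparison.

\subsection{Inference in Panel Data}
Normality of synthetic control and related estimators is often shown by proving that they are close to an oracle
estimator \citep{sdid,hirshberg}. Corollary~\ref{cor:sc}(a) follows this route without a rank condition.
Corollary~\ref{cor:sc}(b) does not require the two estimators to be close.

\section{Tikhonov-regularized least squares}\label{sec:ls}
\subsection{The Estimator}
Let $n\ge2$, let $\Theta\subseteq\R^p$ be nonempty, closed and convex, and let $\Theta_0$ be $\{0\}$ or $\R$.
Write $\Sigma=n^{-1}\E\varepsilon'\varepsilon$, $\norm{\delta}_\Sigma=\norm{\Sigma^{1/2}\delta}$, and
$\psi=\argmin_z\E\norm{\nu-\varepsilon z}^2$. For $\eta>0$, the loss is
\[
\ell(\theta_0,\theta)=\norm{\theta_0+X\theta-y}^2+\lambda\norm{\theta-\psi}_\Sigma^2,\qquad \lambda=n(\eta^2-1).
\]
The estimator $(\htheta_0,\htheta)$ is any measurable minimizer of $\ell$ on $\Theta_0\times\Theta$, and the oracle
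$(\stheta_0,\stheta)$ minimizes $\E\ell$ there. We summarize the oracle's residual by
\[
m=\stheta_0+A\stheta-b,\qquad \xi=\varepsilon\stheta-\nu,\qquad L=\norm m^2+\eta^2\E\norm\xi^2 .
\]
The gaussian width of a set is $\width(S)=\E\sup_{x\in S}g'x$, and $\rad(S)=\sup_{x\in S}\norm x$.
The letter $c$ denotes a positive constant that may change at each appearance. It is universal unless we say otherwise.

\subsection{Setting}
We call the noise \emph{separable gaussian} if $[\varepsilon,\nu]=\Omega^{1/2}G\bar\Sigma^{1/2}$, where $G$ has
independent standard normal entries and $\Omega,\bar\Sigma$ are positive definite. We normalize $\trace(\Omega)=n$
and put $\phi^2=\norm\Omega$ and $\sigma_0^2=n^{-1}\E\norm{\nu-\varepsilon\psi}^2$. This covers iid gaussian rows.
It also covers independent gaussian columns with a common autocorrelation, as in the synthetic control model
of \citet{hirshberg}.

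Our surrogate uses independent standard gaussian vectors $g\in\R^n$ and $h\in\R^p$ in place of the noise matrix.
Given $\alpha,\beta>0$ and $\rho,\chi\ge0$ with $\lambda+\rho>0$, let
\begin{equation}\label{eq:surrogate}
\begin{aligned}
(\theta_0^\star,\theta^\star)&=\argmin_{\Theta_0\times\Theta}\
 z'(I+\chi\Omega)^{-1}z+(\lambda+\rho)\norm{\theta-\psi}_\Sigma^2-2\beta h'\Sigma^{1/2}\theta,\\
z&=\theta_0+A\theta-b+\alpha\Omega^{1/2}g,
\end{aligned}
\end{equation}
and let $u^\star$ be $(I+\chi\Omega)^{-1}z$ at the minimizer. Formally setting $(\alpha,\beta,\rho,\chi)=(0,0,n,0)$
gives the oracle. We instead choose these numbers, in the stated ranges, to solve the \emph{calibration equations}
\begin{equation}\label{eq:cal}
\begin{aligned}
\alpha^2&=\sigma_0^2+\E\norm{\theta^\star-\psi}_\Sigma^2, &\qquad \beta^2&=\E\norm{\Omega^{1/2}u^\star}^2,\\
\rho\alpha&=\E g'\Omega^{1/2}u^\star, & \chi\beta&=\E h'\Sigma^{1/2}\theta^\star .
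\end{aligned}
\end{equation}

Our upper bound asks less of the noise. We call it \emph{regular with scale $V>0$} if there is a constant $K$ such that,
whenever $\zeta=V^{-1/2}\xi$ or $\zeta=\varepsilon\delta_1$ with $\norm{\delta_1}_\Sigma\le1$,
\begin{equation}\label{eq:regular}
\norm{u'\zeta}_{L_q}\le K\sqrt q\,\norm u,\qquad
\norm{\zeta'\varepsilon\delta-\E\zeta'\varepsilon\delta}_{L_q}\le K^2(\sqrt{nq}+q)\norm\delta_\Sigma
\end{equation}
for all $u\in\R^n$, $\delta\in\R^p$ and $q\ge2$. This requires neither independence nor identical distribution.
Both noise models in Theorem~1 of \citet{hirshberg} are regular, with $V=\sigma^2/p_{eff}$ in that paper's notation
(Section~\ref{sec:recover}).

\subsection{Formal Results}
\begin{theorem}\label{thm:exact}
Let the noise be separable gaussian and let $\eta>1$. For every $A$, $b$ and $\Theta$, the equations \eqref{eq:cal}
have exactly one solution. For that solution, put
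\[
s_\star=\bigl(\E\norm{\theta^\star-\stheta}_\Sigma^2\bigr)^{1/2},\qquad s_0=\frac{\phi\sqrt L}{n(\eta^2-1)} .
\]
There is a coupling of $\htheta$ and $\theta^\star$ with $\E\norm{\htheta-\theta^\star}_\Sigma^2\le cs_0^2$.
Moreover, for $1\le t\le n\eta^2/\phi^2$, with probability at least $1-e^{-t}$,
\[
s_\star-c\sqrt t\,s_0\ \le\ \norm{\htheta-\stheta}_\Sigma\ \le\ s_\star+c\sqrt t\,s_0 .
\]
\end{theorem}

For fixed $\eta$ and $\phi$, the remainder $s_0$ is of order $n^{-1/2}$ times the oracle's root-mean-squared residual.
Theorem~\ref{thm:refined} in the appendix also couples $A\htheta$ to $A\theta^\star$ and allows $\eta=1$.

For the upper bound, let $T_s$ be the set of deviations $(\delta_0,\delta)\in\Theta_0\times\Theta-(\stheta_0,\stheta)$ with
$\norm{\delta_0+A\delta}^2+n\eta^2\norm\delta_\Sigma^2\le n\eta^2s^2$. With both sets below indexed by $T_s$, define
\[
W_A=\width(\{\delta_0+A\delta\})+\eta\sqrt{nt}\,s,\qquad W_\Sigma=\width(\{\Sigma^{1/2}\delta\})+\sqrt t\,s .
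\]

\begin{theorem}\label{thm:upper}
Let the noise be regular with scale $V$, and let $\eta>0$, $s>0$ and $1\le t\le n$.
There is a constant $c$, depending only on $K$, such that if
\begin{equation}\label{eq:fp}
n\eta^2s^2\ge c\Bigl[(\sqrt V+s)W_A+(\norm m+\sqrt{nV})W_\Sigma+(1+\eta^{-2})W_\Sigma^2\Bigr],
\end{equation}
then, with probability at least $1-ce^{-t}$,
\[
\norm{\htheta-\stheta}_\Sigma\le s\quad\text{and}\quad
\norm{\htheta_0-\stheta_0+A(\htheta-\stheta)}\le\eta\sqrt n\,s .
\]
\end{theorem}

Bounding $W_A$ by means of the rank or approximate rank $R$ recovers Theorem~1 of \citet{hirshberg}.
It also removes the term proportional to $(VR)^{1/2}$ that dominates there at low noise levels.
We show this in Section~\ref{sec:recover}.

\begin{example}[The unit $\ell_1$-ball]\label{ex:l1}
Let $\Theta$ lie in the unit $\ell_1$-ball, with no intercept and $\eta\ge1$. Choose $\bar\sigma$ with
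$\Sigma_{jj}\le\bar\sigma^2$ and $\norm{A_{\cdot j}}^2\le n\bar\sigma^2$ for all $j$. The widths in $W_A$ and $W_\Sigma$ are at most
$\bar\sigma\sqrt{2n\log 2p}$ and $\bar\sigma\sqrt{2\log2p}$. So for $t\le n/c$, \eqref{eq:fp} holds with
\[
s^2=\frac c{\eta^2}\Biggl[\bar\sigma\sqrt{\frac{\bar V\log 2p}{n}}+\frac{\bar\sigma^2\log2p+\bar Vt}{n}\Biggr],
\qquad \bar V=V+\norm m^2/n .
\]
The fourth-root rate therefore holds for every signal with bounded entries, whatever its rank.
\end{example}

\begin{example}[Euclidean space $\R^p$]
Let $\Theta=\R^p$, with no intercept, $\eta>1$, and gaussian noise with $\Omega=I$, $\Sigma=I$ and $\psi=0$.
With $\gamma=(1+\chi)(\lambda+\rho)$,
\[
\theta^\star=(A'A+\gamma I)^{-1}\{A'(b-\alpha g)+(1+\chi)\beta h\}.
\]
Put $d=\trace\{A(A'A+\gamma I)^{-1}A'\}$. The last two equations in \eqref{eq:cal} read $\gamma-n+d=(1+\chi)\lambda$
and $\gamma-p+d=\gamma/(1+\chi)$. Hence
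\[
(\gamma-n+d)(\gamma-p+d)=\lambda\gamma,\qquad \gamma>\max(n,p)-d .
\]
For every $p$, Theorem~\ref{thm:exact} puts $\E\htheta$ within $cs_0$ of the ridge regression of $b$ on $A$ with
penalty $\gamma$. The oracle uses the penalty $n\eta^2$. When $p\gg n\eta^2$, where the earlier theorem gives no bound,
we have $\gamma\sim p$, so the estimator is shrunk much more than the oracle.
\end{example}

\begin{remark}
For fixed $\eta$ and $\phi$, the order of $s_0$ cannot be improved. Take $p=1$, $A=0$, $\Theta=\R$, $\Omega=I$, $\Sigma=1$,
$\psi=0$ and no intercept. Then $\htheta-\stheta=\varepsilon'y/(\norm\varepsilon^2+\lambda)$ is asymptotically normal
with standard deviation of order $\sqrt L/n$. No constant approximates its absolute value more closely.
\end{remark}

\begin{remark}
Neither hypothesis of Theorem~\ref{thm:exact} can simply be dropped. If $\eta=1$, $\Theta=\R^p$ and $p>n$,
the minimizers form an unbounded set. As for gaussianity, take $A=0$, $b=(n,0,\dots,0)'$, $\Theta=[0,\infty)^p$,
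no intercept, and iid noise entries of variance one. As $n\to\infty$ with $p$ and $\eta>1$ fixed, $s_0$ stays bounded and
$\htheta-\stheta\to\eta^{-2}(\varepsilon_{1\cdot})_+$. For large $p$, this limit has norm about
$\eta^{-2}\{p\E(\varepsilon_{11})_+^2\}^{1/2}$. A skewed noise law therefore shifts the error by a multiple of $\sqrt p$.
For non-gaussian or non-separable noise, and for $\eta<1$, we prove only the upper bound.
\end{remark}

\section{Proof Sketch}\label{sec:sketch}
Take $\Omega=I$. After a change of variables, the estimator solves
\[
\min_{x\in\K}\max_u\ 2u'Mx+2u'Gx+\lambda\norm x^2-\norm u^2
\]
for a deterministic matrix $M$ and convex set $\K$. Gordon's inequality compares this to an auxiliary problem in which
$\norm x\,g'u-\norm u\,h'x$ replaces $u'Gx$. The auxiliary solution has the form \eqref{eq:surrogate}, but with
parameters that depend on the random quantities $\norm x$, $\norm u$, $g'u$ and $h'x$.

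\subsection{Making the parameters constant}
We do not bound the fluctuations of these quantities. Together they form a continuous map from $\omega=(g,h)$ to a space
of fixed dimension. By the waist inequality, some level set of this map lies at distance $O(1)$ from a typical $\omega$,
whatever $n$ and $p$ are. Moving $\omega$ to that level set makes the parameters exactly constant. By strong convexity,
it moves the solution by $O(s_0)$. The same stability bound, applied in $L_2$, puts the result within $O(s_0)$ of the
calibrated surrogate.

\subsection{From optimal values to a coupling}
To locate the minimizer to accuracy $s_0$, we must compare optimal values to accuracy $\lambda s_0^2$.
Their fluctuations are typically $\sqrt n$ times larger, so we compare only their expectations.
Gordon's lower bound remains valid when any bounded continuous function of $x$ is added to the objective.
By Kantorovich duality, this family of bounds yields a coupling under which the estimator nearly minimizes the auxiliary
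objective in expectation. Strong convexity then bounds its distance to the auxiliary solution.

\section{The Synthetic Control Estimator}\label{sec:sc}
\subsection{Setting}
Let the columns of $\varepsilon$ be independent $N(0,\sigma^2\Omega)$ vectors, and let $\nu\sim N(0,\sigma^2\Omega/p_e)$ be
independent of them, with $p_e\ge1$. After treatment we observe $x_e=a_e+\varepsilon_e$ and $y_e=b_e+\tau+\nu_e$,
where $a_e$ and $b_e$ are deterministic. Unlike \citet{hirshberg}, we take $\varepsilon_e\sim N(0,\sigma^2I)$ and
$\nu_e\sim N(0,\sigma^2/p_e)$ to be independent of the earlier noise, as well as of each other.
We fit no intercept and estimate $\tau$ by $\hat\tau=y_e-x_e'\htheta$. Put
\[
1/p_{eff}=1/p_e+\norm\stheta^2,\qquad \lev=a_e'(A'A+n\eta^2\sigma^2I)^{-1}a_e .
\]
The second quantity is the leverage of the post-treatment period.

\subsection{Normality}
\begin{corollary}\label{cor:sc}
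Let $n\to\infty$ with $\eta\ge1$ fixed and $\phi$ bounded.
\begin{enumerate}
\item[(a)] Suppose that $\Theta$ lies in the unit $\ell_1$-ball, $\max_j\norm{A_{\cdot j}}^2=O(n\sigma^2)$,
$\norm m^2=O(n\sigma^2/p_{eff})$, and $(\lev+1/n)^2\,n\,p_{eff}\log2p\to0$. Then
\[ \{\hat\tau-\tau-(b_e-a_e'\stheta)\}\big/\bigl(\sigma p_{eff}^{-1/2}\bigr)\Rightarrow N(0,1). \]
\item[(b)] Suppose that $\eta>1$, $L=O(n\alpha^2)$, and $\lev\cdot(1+p/n)^2\to0$. Then, for any $\Theta$,
\[ \{\hat\tau-\tau-(b_e-a_e'\E\theta^\star)\}\big/\alpha\Rightarrow N(0,1). \]
\end{enumerate}
\end{corollary}

Neither part restricts the rank of $A$. Since $\alpha^2\ge\sigma^2/p_e$, the condition on $L$ in (b) holds when
$\norm m^2=O(n\sigma^2/p_e)$ and $\norm\stheta^2=O(1/p_e)$. If also $p=O(n)$, then vanishing leverage suffices for
normality, with no upper limit on $p_{eff}$. In both parts, coverage of $\tau$ further requires the displayed bias to be negligible.

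\appendix

\section{Refined Results on Least Squares}
\subsection{Definitions}
In this appendix and the next, the noise is separable gaussian and $\eta\ge1$. Given a solution of \eqref{eq:cal},
we measure curvature by either of two numbers:
\[
\text{Case I: }\ \Lambda=\lambda,\qquad\qquad \text{Case II: }\ \Lambda=\frac{\rho^2\sigma_0^2}{n\alpha^2}.
\]
The second can be positive when $\eta=1$. In either case, we define $s_\star$ as in Theorem~\ref{thm:exact} and put
\begin{gather*}
s_0=\phi\sqrt L/\Lambda,\qquad \hat\alpha=\bigl(\sigma_0^2+\norm{\htheta-\psi}_\Sigma^2\bigr)^{1/2},\\
\mathcal D=\{\Sigma^{1/2}(\theta_1-\theta_2):\ \theta_1,\theta_2\in\Theta,\ \norm{\theta_1-\theta_2}_\Sigma\le s_0\}.
\end{gather*}

\subsection{Results}
\begin{theorem}\label{thm:refined}
Let $(\alpha,\beta,\rho,\chi)$ solve \eqref{eq:cal}. Assume $\lambda\ge\phi^2$ in Case~I and $\rho>0$ in Case~II.
There are a coupling of $\htheta$ with $(g,h)$ and an event $\mathcal E$ such that
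\begin{align}
\E 1_{\mathcal E}\Bigl[\norm{\htheta-\theta^\star}_\Sigma^2+(\hat\alpha-\alpha)^2
 +(\norm{\htheta-\stheta}_\Sigma-s_\star)^2\Bigr]&\le cs_0^2,\label{eq:coef}\\
\E 1_{\mathcal E}\norm{A(\htheta-\theta^\star)}&\le c\bigl[(1+\chi\phi^2)\eta\sqrt n\,s_0+\phi\width(\mathcal D)\bigr].\label{eq:pred}
\end{align}
In Case~I, $P(\mathcal E)=1$. In Case~II, $P(\mathcal E)\ge1-cs_0^2/\alpha^2$.
With an intercept, the columns of $A$ are to be centered in \eqref{eq:pred}.
\end{theorem}

\begin{proposition}\label{prop:exist}
If $\eta>1$, then \eqref{eq:cal} has exactly one solution. If $\eta=1$, there is no intercept, $\Theta$ is bounded, and
\[ \phi\{\width(A\Theta)+\sqrt n\,\width(\Sigma^{1/2}\Theta)\}\le n\sigma_0/2, \]
then \eqref{eq:cal} has a solution with $\rho\ge n/2$.
\end{proposition}

In Case~II, $s_0$ has parametric order under the margin condition $\rho\gtrsim n$ and $\alpha\lesssim\sigma_0$.
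In Example~\ref{ex:l1}, the width condition above holds once $32\phi^2\bar\sigma^2\log2p\le n\sigma_0^2$.
If this holds for unpenalized synthetic control on the simplex with one treated unit, then $\alpha^2\le2\sigma_0^2$
and so $\Lambda\ge n/8$. We do not claim that \eqref{eq:pred} is optimal for all $p$.

\section{Proof of Refined Results}
The published results that we use are stated in Appendix~\ref{sec:lemmas}.

\subsection{A change of variables}
We first remove the intercept. Let the columns of $U$ be an orthonormal basis for the complement of the constant vectors.
Minimizing $\ell$ over $\theta_0\in\R$ replaces $[X,y]$ by $U'[X,y]$, and so replaces $\Omega$ by $U'\Omega U$.
The same happens in \eqref{eq:surrogate} and \eqref{eq:cal}. Indeed, with $S=I+\chi\Omega$, the optimal intercept gives
$S^{-1}z=U(U'SU)^{-1}U'z$. Except when proving the second claim of Proposition~\ref{prop:exist}, we use only
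$\trace(\Omega)\le n$ and $\norm\Omega\le\phi^2$. Both survive this replacement, so we may assume there is no intercept.

Let $\Gamma=\Omega^{1/2}$ and $x=(\Sigma^{1/2}(\theta-\psi),\sigma_0)\in\R^{p+1}$. As $\theta$ ranges over $\Theta$,
$x$ ranges over a closed convex set $\K$. With $M=[A\Sigma^{-1/2},(A\psi-b)/\sigma_0]$, we have
$X\theta-y=(M+\Gamma G)x$ for a standard gaussian matrix $G$. So $\hat x$ minimizes
\[ F(x)=\norm{(M+\Gamma G)x}^2+\lambda\norm x^2 \]
on $\K$. Also $\norm{\hat x}=\hat\alpha$ and $\E F(\tilde x)\le\norm{M\tilde x}^2+n\eta^2\norm{\tilde x}^2\le L$.

Append an independent standard normal coordinate to $h$, which changes nothing in \eqref{eq:surrogate} or \eqref{eq:cal},
and write $\omega=(g,h)$. The surrogate is characterized by
\begin{equation}\label{eq:kkt}
(I+\chi\Omega)u^\star=Mx^\star+\alpha\Gamma g,\qquad
\inner{M'u^\star-\beta h+(\lambda+\rho)x^\star,\ x-x^\star}\ge0\ \text{ for all }x\in\K .
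\end{equation}
The calibration equations become $\alpha^2=\E\norm{x^\star}^2$, $\beta^2=\E\norm{\Gamma u^\star}^2$,
$\rho\alpha=\E\inner{g,\Gamma u^\star}$ and $\chi\beta=\E\inner{h,x^\star}$.
Write $\Delta$ for the difference between two values of $\omega$, or between the corresponding solutions.
Testing each inequality in \eqref{eq:kkt} at the other solution and adding gives
\begin{equation}\label{eq:mono}
(\lambda+\rho)\norm{\Delta x}^2+\Delta u'(I+\chi\Omega)\Delta u\le\alpha\inner{\Delta g,\Gamma\Delta u}+\beta\inner{\Delta h,\Delta x}.
\end{equation}

\begin{lemma}\label{lem:basic}
If \eqref{eq:kkt} holds with $\alpha,\beta,\lambda+\rho>0$ and $I+\chi\Omega$ positive definite, then
$\E\inner{g,\Gamma u^\star}\ge0$ and $\E\inner{h,x^\star}\ge0$. Every solution of \eqref{eq:cal} satisfies
\[ \rho\le n,\qquad \chi\le p/(\lambda+\rho),\qquad \E\norm{u^\star}^2+\lambda\alpha^2\le L. \]
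\end{lemma}
\begin{proof}
Redraw $g$ independently and keep $h$. Then $\E\inner{\Delta g,\Gamma\Delta u}=2\E\inner{g,\Gamma u^\star}$, which is
nonnegative by \eqref{eq:mono}. At a solution, \eqref{eq:mono} also gives $\norm{\Delta u}\le\alpha\norm{\Gamma\Delta g}$,
so $2\rho\alpha\le2n\alpha$. Redrawing $h$ instead gives the second sign and the bound on $\chi$,
as only $p$ coordinates of $\Delta x$ can be nonzero.

For the last bound, take $x=\tilde x$ in \eqref{eq:kkt} and average. Since
$\E\inner{u^\star,Mx^\star}=\E\norm{u^\star}^2+\chi\beta^2-\rho\alpha^2$,
\[
\E\norm{u^\star}^2+\lambda\alpha^2\le\E\inner{u^\star,M\tilde x}+(\lambda+\rho)\alpha\norm{\tilde x}
=\E\inner{u^\star,M\tilde x+\norm{\tilde x}\Gamma g}+\lambda\alpha\norm{\tilde x}.
\]
By Cauchy--Schwarz, the right side is at most $(\E\norm{u^\star}^2+\lambda\alpha^2)^{1/2}L^{1/2}$.
\end{proof}

In both cases, it follows that $\Lambda\alpha^2\le L$ and $\Lambda\le\lambda+\rho\le n\eta^2$.

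\subsection{An auxiliary saddle problem}
Let $\bx=(x,\sfa)$ and $\bu=(u,\sfb)$, with $\sfa,\sfb$ scalars, range over
\[ \mathcal X=\{\bx:\ x\in\K,\ \norm x\le\sfa\},\qquad \mathcal U=\{\bu:\ \norm{\Gamma u}\le\sfb\}. \]
With $\kappa=1/(2\phi^2)$, define norms on the ambient spaces by
\[ [\bx]^2=\Lambda(\norm x^2+\sfa^2),\qquad [\bu]^2=\norm u^2+\kappa(\sfb^2-\norm{\Gamma u}^2). \]
Note that $[\bu]^2\ge\norm u^2/2+\kappa\sfb^2\ge\kappa(\norm{\Gamma u}^2+\sfb^2)$. Our auxiliary objective is
\[
\Lag_\omega(\bx,\bu)=2\inner{u,Mx}+\B_\omega(\bx,\bu)+\pi(\bx)-[\bu]^2,\qquad
\B_\omega(\bx,\bu)=2\sfa\inner{g,\Gamma u}-2\sfb\inner{h,x}.
\]
In Case~I, we set $k=0$ and $\pi(\bx)=\frac\lambda2(\norm x^2+\sfa^2)$. In Case~II, we set $k=\rho\alpha/2$ and
\[
\pi(\bx)=\frac\lambda2(\norm x^2+\sfa^2)+k\Bigl(\frac{\norm x^2}{\sfa}-\sfa\Bigr)
+\Lambda\Bigl(\sqrt{\norm x^2+\sfa^2}-3\alpha\Bigr)_+^2 .
\]
Thus $\pi(x,\norm x)=\lambda\norm x^2$, always in Case~I and for $\norm x\le2\alpha$ in Case~II.
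The form $\B$ is linear in each of its three arguments, and
\begin{equation}\label{eq:B}
\abs{\B_\omega(\bx,\bu)}\le3\vartheta\norm\omega[\bx][\bu],\qquad\vartheta=\phi/\sqrt\Lambda .
\end{equation}

We read these definitions in two ways. In the \emph{pointwise problem}, $\omega,x,u$ are vectors.
In the \emph{population problem}, they are square-integrable random vectors with $x\in\K$ almost surely,
inner products and norms are those of $L_2$, and $\sfa,\sfb$ are deterministic. The next lemma holds in both readings.
It does not need $\omega$ to be gaussian.

\begin{lemma}\label{lem:saddle}
If $\Lambda>0$, then $\Lag_\omega$ has a unique saddle point $(\bx_\omega,\bu_\omega)$ on $\mathcal X\times\mathcal U$.
For a universal $c_0>0$ and all feasible $\bx,\bu$,
\begin{equation}\label{eq:growth}
\Lag_\omega(\bx_\omega,\bu)+[\bu-\bu_\omega]^2\le\Lag_\omega(\bx_\omega,\bu_\omega)
\le\Lag_\omega(\bx,\bu_\omega)-c_0[\bx-\bx_\omega]^2 .
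\end{equation}
The saddle points $(\bx_1,\bu_1)$ and $(\bx_2,\bu_2)$ for $\omega_1$ and $\omega_2$ satisfy
\begin{equation}\label{eq:stable}
[\bx_2-\bx_1]+[\bu_2-\bu_1]\le c\vartheta\norm{\omega_2-\omega_1}\bigl([\bx_1]+[\bu_1]\bigr).
\end{equation}
\end{lemma}
\begin{proof}
We first check that $\pi$ is strongly convex on $\mathcal X$ in the norm $[\cdot]$, with a universal constant.
This is clear in Case~I. In Case~II, all three terms are convex and continuously differentiable.
Consider a segment in $\mathcal X$ with direction $\dot\bx=(\dot x,\dot\sfa)$. The second term has second derivative
$2k\norm f^2/\sfa$, where $f=\dot x-x\dot\sfa/\sfa$. The last coordinate of $f$ is $-\sigma_0\dot\sfa/\sfa$.
Hence $\abs{\dot\sfa}\le\sfa\norm f/\sigma_0$ and $\norm{\dot x}\le\norm f+\abs{\dot\sfa}\le2\sfa\norm f/\sigma_0$.
Where $\sfa\le4\alpha$, this second derivative is therefore at least $[\dot\bx]^2/320$, using $\rho\le n$.
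Where $\sfa>4\alpha$, the third term has second derivative at least $[\dot\bx]^2/2$.

Existence now follows from Lemma~\ref{lem:convex}(a). Strong convexity and concavity give \eqref{eq:growth} and uniqueness.
Finally, apply \eqref{eq:growth} for each $\omega_i$ at the other saddle point and add:
\[
2c_0[\Delta\bx]^2+2[\Delta\bu]^2\le\B_{\Delta\omega}(\bx_1,\bu_2)-\B_{\Delta\omega}(\bx_2,\bu_1)
=\B_{\Delta\omega}(\bx_1,\Delta\bu)-\B_{\Delta\omega}(\Delta\bx,\bu_1).
\]
Together with \eqref{eq:B}, this gives \eqref{eq:stable}.
\end{proof}

We will also use the following description of the maximizer $\bu$ of $\Lag_\omega(\bx,\cdot)$, valid in both readings.
There is a vector $e$ with
\begin{equation}\label{eq:cone}
\norm e\le1,\qquad \Gamma u=\sfb e,\qquad Mx+\sfa\Gamma g=u+\inner{h,x}\Gamma e .
\end{equation}
Moreover $f_0:=\inner{h,x}+\kappa\sfb\ge0$, and $\norm{\Gamma u}=\sfb$ if $f_0>0$.
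To see this, work in the variables $(\Gamma u,\sfb)$, which range over a second-order cone. The gradient is $2(f,-f_0)$, with
$f=\Gamma^{-1}(Mx+\sfa\Gamma g-u)+\kappa\Gamma u$. Optimality means $\norm f\le f_0$ and $\inner{f,\Gamma u}=f_0\sfb$.
Take $e=f/f_0$ if $f_0>0$, and otherwise $e=\Gamma u/\sfb$, with $0/0=0$.

\begin{lemma}\label{lem:population}
For any solution of \eqref{eq:cal}, $\bx^\star=(x^\star,\alpha)$ and $\bu^\star=(u^\star,\beta)$ form the population
saddle point for gaussian $\omega$.
\end{lemma}
\begin{proof}
By \eqref{eq:kkt} and \eqref{eq:cal}, the derivative of $\Lag_\omega(\cdot,\bu^\star)$ at $\bx^\star$ in the direction
$\bx-\bx^\star$ is at least $(\lambda+2\rho-2k/\alpha)(\alpha\sfa-\inner{x^\star,x})\ge0$.
The derivative of $\Lag_\omega(\bx^\star,\cdot)$ at $\bu^\star$ in the direction $\bu-\bu^\star$ equals
$2(\chi+\kappa)(\inner{\Gamma u^\star,\Gamma u}-\beta\sfb)\le0$.
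\end{proof}

\subsection{Proof of Proposition~\ref{prop:exist}}
Let $\lambda>0$ and use Case~I, in which $\Lag_\omega$ does not involve $(\alpha,\beta,\rho,\chi)$.
Uniqueness follows from Lemmas~\ref{lem:saddle} and~\ref{lem:population}.

For existence, let $(x,\sfa,u,\sfb)$ be the population saddle point for gaussian $\omega$. Put $\rho=\inner{g,\Gamma u}/\sfa$,
noting that $\sfa\ge\sigma_0>0$. Differentiating in $\sfa$ shows that the Lagrange multiplier of the constraint
$\norm x\le\sfa$ is $(\lambda+2\rho)\sfa\ge0$. By complementary slackness, $x$ satisfies the inequality in \eqref{eq:kkt}
almost surely, with $\beta=\sfb$ and $\lambda+\rho\ge\lambda/2$.

If $\sfb=0$, then $u=0$, so $x$ is constant and $\inner{h,x}=0$. Then \eqref{eq:cone} gives $Mx+\sfa\Gamma g=0$,
which is impossible. So $\sfb>0$, and we put $\chi=\inner{h,x}/\sfb\ge-\kappa$. Now \eqref{eq:cone} gives the equation
in \eqref{eq:kkt}, with $\alpha=\sfa$ and $I+\chi\Omega\succeq I/2$. Lemma~\ref{lem:basic} shows that $\rho,\chi\ge0$.
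Hence the multiplier and $f_0$ are positive, so $\norm x=\sfa$ and $\norm{\Gamma u}=\sfb$. This is \eqref{eq:cal}.

For the second claim, consider these solutions as $\lambda\downarrow0$. We have $\chi\beta\le\width(\Sigma^{1/2}\Theta)$.
Taking the expected inner product of the equation in \eqref{eq:kkt} with $\Gamma g$ gives
\[ \rho\alpha\ge n\alpha-\phi\width(A\Theta)-\phi\sqrt n\,\chi\beta\ge n\alpha/2 . \]
Also $\sigma_0\le\alpha\le\rad(\K)$ and $\rho\alpha/\sqrt n\le\beta\le\phi\sqrt L$. So the parameters stay in a compact set on which
$\alpha,\beta,\rho$ are positive. For each $\omega$, the surrogate is continuous in the parameters and $\lambda$.
By dominated convergence, any limit point solves \eqref{eq:cal} with $\lambda=0$. \qed

\subsection{Making the parameters constant}
We now begin the proof of Theorem~\ref{thm:refined}. In Case~II we may assume that $s_0/\alpha$ is below any fixed
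universal constant, as otherwise $\mathcal E=\emptyset$ will do. Since $\vartheta\le s_0/\alpha$, we then have $\vartheta\le1$
in both cases. We will repeatedly use the identity $\vartheta^2L=\Lambda s_0^2$.

Evaluate the six quantities
\[ \sfa,\quad\sfb,\quad\norm x,\quad[\bu],\quad\inner{g,\Gamma u},\quad\inner{h,x} \]
at the pointwise saddle point. By \eqref{eq:stable}, they are continuous in $\omega$. Let $\omega^\circ=(g^\circ,h^\circ)$ be a
measurably chosen nearest point to $\omega$ in the level set given by Lemma~\ref{lem:waist}.
If $\omega$ has fewer than six coordinates, let $\omega^\circ=0$. Either way,
\[ \E\norm{\omega-\omega^\circ}^2\le6, \]
and all six quantities are deterministic at the pointwise saddle point $(\bx^\circ,\bu^\circ)$ for $\omega^\circ$.

We claim that $(\bx^\circ,\bu^\circ)$ is also the population saddle point for $\omega^\circ$. It is bounded and feasible.
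Since $\norm{x^\circ}$ and $\sfa^\circ$ are constant, population directional derivatives at this point are expectations of
pointwise ones. Let $(x,\sfa)$ be feasible in the population problem. Then $(x,\sfa+\norm x-\E\norm x)$, with the
Euclidean norm, is feasible pointwise. So the pointwise derivative toward it is nonnegative.
The partial derivative in $\sfa$ is constant, so the mean-zero term $\norm x-\E\norm x$ drops out when we take expectations.
This is the population optimality condition for $\bx^\circ$. The same argument with
$(u,\sfb+\norm{\Gamma u}-\E\norm{\Gamma u})$ handles $\bu^\circ$.

From here on, all norms are pointwise. By Lemma~\ref{lem:basic}, $\E[\bx^\star]^2+\E[\bu^\star]^2\le3L$.
So Lemma~\ref{lem:population} and the population form of \eqref{eq:stable} give
\begin{equation}\label{eq:fiber}
\E[\bx^\circ-\bx^\star]^2+\E[\bu^\circ-\bu^\star]^2\le c\Lambda s_0^2,\qquad [\bx^\circ]^2+[\bu^\circ]^2\le cL .
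\end{equation}
The second bound uses $\vartheta\le1$ and the fact that its left side is constant.

We also need
\begin{equation}\label{eq:pi}
\pi(\bx^\circ)\ge\lambda\norm{x^\circ}^2,\qquad\text{and, in Case II,}\quad \sfa^\circ\le2\alpha .
\end{equation}
This is clear in Case~I. In Case~II, \eqref{eq:fiber} gives $\sfa^\circ\le\alpha+cs_0\le2\alpha$ and $\sfb^\circ\le c\Lambda s_0$.
As $\Lambda\le\sqrt{n\Lambda}\le\rho$, the constant $\inner{g^\circ,\Gamma u^\circ}$ satisfies
\[
\inner{g^\circ,\Gamma u^\circ}\ge\rho\alpha-\bigl(n\E\norm{u^\circ-u^\star}^2\bigr)^{1/2}-\sqrt6\,\sfb^\circ
\ge\rho(\alpha-cs_0)>k .
\]
Since $\partial\pi/\partial\sfa\ge-2k$, the partial derivative of $\Lag_{\omega^\circ}$ in $\sfa$ is positive at the saddle point.
Hence $\sfa^\circ=\norm{x^\circ}$, which gives \eqref{eq:pi}.

\subsection{Two comparisons}
In Case~I, let $\check x=\hat x$ and let $\mathcal E$ be the whole space. In Case~II, let $\mathcal E=\{\norm{\hat x}\le2\alpha\}$
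and let $\check x$ be a measurable minimizer of $F$ on $\K\cap\{\norm x\le2\alpha\}$. We choose $\check x=\hat x$ on $\mathcal E$
and $\norm{\check x}=2\alpha$ off $\mathcal E$. This is possible because $F$ is convex, so moving a constrained minimizer
toward $\hat x$ does not increase it. In both cases
\[ \pi(\check x,\norm{\check x})=\lambda\norm{\check x}^2,\qquad \E\norm{\check x}^2\le4L/\Lambda . \]
In Case~I, the latter follows from $\lambda\norm{\hat x}^2\le F(\tilde x)$.

Let $g_0$ be an independent standard normal variable, and define
\[ Y=u'\Gamma Gx+g_0\sfa\sfb,\qquad Z=\sfa\,g'\Gamma u-\sfb\,h'x . \]
At any two points of $\mathcal X\times\mathcal U$,
\begin{equation}\label{eq:cov}
\E Y_1Y_2-\E Z_1Z_2=(\sfa_1\sfa_2-x_1'x_2)(\sfb_1\sfb_2-u_1'\Omega u_2)\ge0 .
\end{equation}

\paragraph{The upper comparison.}
Let $x$ range over the compact convex set $\K\cap\{\norm x\le\sfa^\circ\}$, and fix $\sfa=\sfa^\circ$ and $\sfb=\norm{\Gamma u}$.
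Then \eqref{eq:cov} vanishes when $u_1=u_2$. Write $J=2u'Mx+\lambda\norm x^2-\norm u^2$. We have
\begin{align*}
\E F(\check x)\le\E\min_xF(x)&=\E\max_u\min_x\,(J+2u'\Gamma Gx)\\
&\le\E\max_u\min_x\,(J+2Y)\le\E\max_u\min_x\,(J+2Z).
\end{align*}
The first step uses \eqref{eq:pi} and the second is the minimax theorem. The third is Jensen's inequality in $g_0$,
whose coefficient does not involve $x$. The fourth is Lemma~\ref{lem:gordon} for the negated processes,
extended by taking nets of compact sets and then letting the range of $u$ increase.
Now evaluate the inner minimum at $x^\circ$ and use \eqref{eq:pi}:
\begin{equation}\label{eq:upper}
\E F(\check x)\le\E\max_{\bu\in\mathcal U}\Lag_\omega(\bx^\circ,\bu).
\end{equation}

\paragraph{The lower comparison.}
Now let $x$ range over $\K$ with $\sfa=\norm x$, so that \eqref{eq:cov} vanishes when $x_1=x_2$. Define
\[
\Phi_\omega(x)=\max_{\bu\in\mathcal U}\Lag_\omega((x,\norm x),\bu),
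\]
and let $\tilde F(x)$ be the same maximum with $2Y$ in place of $\B_\omega=2Z$. Both are continuous and nonnegative.

Take bounded continuous functions with $f_1(x)+f_2(\omega)\le\Phi_\omega(x)$. For finite $S\subseteq\K$,
Lemma~\ref{lem:gordon} and monotone convergence along finite subsets of $\mathcal U$ give
\[
\E f_2(\omega)\le\E\min_{x\in S}\{\Phi_\omega(x)-f_1(x)\}\le\E\min_{x\in S}\{\tilde F(x)-f_1(x)\}.
\]
Letting $S$ increase to a dense subset of $\K$ yields $\E f_1(\check x)+\E f_2(\omega)\le\E\tilde F(\check x)$.

When $g_0=0$, the maximum defining $\tilde F(\check x)$ equals $F(\check x)$. It is attained at $u_0=(M+\Gamma G)\check x$ and
$\sfb_0=\norm{\Gamma u_0}$, and at any other $\bu$ the objective is lower by at least $\kappa(\sfb-\sfb_0)^2$.
So for general $g_0$,
\[ \tilde F(\check x)\le F(\check x)+2g_0\norm{\check x}\sfb_0+2\phi^2g_0^2\norm{\check x}^2 . \]
The middle term has mean zero. By Lemma~\ref{lem:convex}(b), there is a coupling of $\check x$ and $\omega$ with
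\begin{equation}\label{eq:lower}
\E\Phi_\omega(\check x)\le\E F(\check x)+8\Lambda s_0^2 .
\end{equation}
We extend it to $\hat x$ by drawing $\hat x$ from its conditional law given $\check x$.

\subsection{Bounding the coefficient error}
Work under this coupling. Let $\check\bx=(\check x,\norm{\check x})$, let $\check\bu$ maximize $\Lag_\omega(\check\bx,\cdot)$,
and put $\Lag^\circ=\Lag_\omega(\bx^\circ,\bu^\circ)$, which is integrable.
We use $\Lag_\omega=\Lag_{\omega^\circ}+\B_{\omega-\omega^\circ}$, then \eqref{eq:growth} at $\omega^\circ$,
and then \eqref{eq:B} and \eqref{eq:fiber}. This gives
\begin{align*}
\max_\bu\Lag_\omega(\bx^\circ,\bu)
&\le\Lag^\circ+\max_\bu\bigl\{\B_{\omega-\omega^\circ}(\bx^\circ,\bu-\bu^\circ)-[\bu-\bu^\circ]^2\bigr\}\\
&\le\Lag^\circ+c\Lambda s_0^2\norm{\omega-\omega^\circ}^2,\\[1ex]
\Phi_\omega(\check x)&\ge\Lag_\omega(\check\bx,\bu^\circ)+[\check\bu-\bu^\circ]^2\\
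&\ge\Lag^\circ+c_0[\check\bx-\bx^\circ]^2+\B_{\omega-\omega^\circ}(\check\bx-\bx^\circ,\bu^\circ)+[\check\bu-\bu^\circ]^2\\
&\ge\Lag^\circ+\tfrac{c_0}2[\check\bx-\bx^\circ]^2+[\check\bu-\bu^\circ]^2-c\Lambda s_0^2\norm{\omega-\omega^\circ}^2 .
\end{align*}
Take expectations and combine \eqref{eq:upper} with \eqref{eq:lower}. The term $\E\Lag^\circ$ cancels, leaving
$\E[\check\bx-\bx^\circ]^2+\E[\check\bu-\bu^\circ]^2\le c\Lambda s_0^2$. With \eqref{eq:fiber}, we obtain
\begin{equation}\label{eq:close}
\begin{aligned}
\E\norm{\check x-x^\star}^2+\E(\norm{\check x}-\alpha)^2&\le cs_0^2,\\
\E\norm{\check u-u^\star}^2+\phi^{-2}\E(\check\sfb-\beta)^2&\le c\Lambda s_0^2 .
\end{aligned}
\end{equation}
In Case~II, $\norm{\check x}-\alpha=\alpha$ off $\mathcal E$, so $P(\mathcal E)\ge1-cs_0^2/\alpha^2$.

This bounds the first two terms in \eqref{eq:coef}. For the third, \eqref{eq:mono} gives
\[
(\lambda+\rho)\norm{\Delta x}^2\le\alpha^2\phi^2\norm{\Delta g}^2+\beta^2\norm{\Delta h}^2/(\lambda+\rho).
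\]
As $\alpha^2\le L/\Lambda$ and $\beta^2\le\phi^2L$, the function $f=\norm{x^\star-\tilde x}$ is $s_0$-Lipschitz in $\omega$.
Since $\E f^2=s_\star^2$, Lemma~\ref{lem:pisier} gives $\E(f-s_\star)^2\le2\var f\le cs_0^2$.
The triangle inequality completes the proof of \eqref{eq:coef}.

\subsection{Bounding the prediction error}
By \eqref{eq:cone}, $M\check x+\norm{\check x}\Gamma g=(I+\chi\Omega)\check u+(\inner{h,\check x}-\chi\check\sfb)\Gamma e$
with $\norm e\le1$. Subtracting the equation in \eqref{eq:kkt},
\begin{align*}
\norm{M(\check x-x^\star)}\le{}&\bigl|\norm{\check x}-\alpha\bigr|\,\norm{\Gamma g}+(1+\chi\phi^2)\norm{\check u-u^\star}\\
&+\phi\chi\abs{\check\sfb-\beta}+\phi\abs{\inner{h,\check x}-\chi\beta}.
\end{align*}
By \eqref{eq:close} and $\Lambda\le n\eta^2$, the first three terms have mean at most $c(1+\chi\phi^2)\eta\sqrt n\,s_0$.

For the fourth, view $\mathcal D$ as a subset of $\R^p\times\{0\}$ and let $N=\sup_{d\in\mathcal D}\inner{h,d}$.
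As $\mathcal D$ is symmetric, $\rad(\mathcal D)\le c\width(\mathcal D)$, so $\E N^2\le c\width(\mathcal D)^2$ by Lemma~\ref{lem:pisier}.
For any $x\in\K$, convexity gives
\[
\abs{\inner{h,x}-\inner{h^\circ,x^\circ}}\le(1+\norm{x-x^\circ}/s_0)N+\sfa^\circ\norm{\omega-\omega^\circ}.
\]
For both $x=\check x$ and $x=x^\star$, the right side has mean at most $c\width(\mathcal D)+c\sfa^\circ$.
Since $\inner{h^\circ,x^\circ}$ is constant and $\chi\beta=\E\inner{h,x^\star}$, a bound of the same form holds for
$\E\abs{\inner{h,\check x}-\chi\beta}$. Finally, $\phi\sfa^\circ\le c\sqrt\Lambda\,s_0$ by \eqref{eq:fiber}.
This proves \eqref{eq:pred}, and with it Theorem~\ref{thm:refined}. \qed

\subsection{Proof of Theorem~\ref{thm:exact}}
Proposition~\ref{prop:exist} gives existence and uniqueness. If $\lambda\ge\phi^2$, Case~I gives the coupling.
Otherwise any coupling will do, as $\E\norm{\hat x}^2$ and $\alpha^2$ are at most $L/\lambda\le s_0^2$.

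It remains to prove the tail bound. For $G=G_i$, the estimator $x_i$ and its residual $u_i$ form the saddle point of
$2u'(M+\Gamma G_i)x+\lambda\norm x^2-\norm u^2$. The argument for \eqref{eq:stable} gives
\[
\lambda\norm{\Delta x}^2+\norm{\Delta u}^2\le\phi\norm{\Delta G}\bigl(\norm{x_1}\norm{\Delta u}+\norm{u_1}\norm{\Delta x}\bigr).
\]
Since $\lambda\norm{x_1}^2+\norm{u_1}^2\le F(\tilde x)$ at $G_1$, the function $f(G)=\norm{\hat x-\tilde x}$ is locally Lipschitz with
$\norm{\nabla f}\le\phi F(\tilde x)^{1/2}/\lambda$. Also $F(\tilde x)^{1/2}$ has mean at most $\sqrt L$ and is Lipschitz in $G$
with constant $\phi\norm{\tilde x}\le\phi\{L/(n\eta^2)\}^{1/2}$. Two applications of Lemma~\ref{lem:pisier} give
\[ \norm{f-\E f}_{L_q}\le c\sqrt q\,s_0\qquad\text{for }2\le q\le2n\eta^2/\phi^2 . \]
The case $q=2$ and the coupling show that $\abs{\E f-s_\star}\le cs_0$. Markov's inequality with $q=2t$ finishes the proof. \qed

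\section{Proof of the Upper Bound}
\subsection{Proof of Theorem~\ref{thm:upper}}
Here constants may depend on $K$. We treat an intercept as a column of ones in $A$ with a column of zeros in $\varepsilon$.
Write $r=\eta\sqrt n\,s$ and $\norm\delta_H^2=\norm{A\delta}^2+n\eta^2\norm\delta_\Sigma^2$.
The derivative of $\E\ell$ at $\stheta$ is nonnegative in feasible directions. So, as in \citet{hirshberg},
every feasible $\delta$ satisfies $\ell(\stheta+\delta)-\ell(\stheta)\ge Q(\delta)+2S(\delta)$, where
\begin{align*}
Q(\delta)&=\norm\delta_H^2+2\delta'A'\varepsilon\delta+\norm{\varepsilon\delta}^2-n\norm\delta_\Sigma^2,\\
S(\delta)&=\xi'A\delta+m'\varepsilon\delta+(\xi'\varepsilon\delta-\E\xi'\varepsilon\delta).
\end{align*}
Let $Y_\delta=\norm{\varepsilon\delta}-\sqrt n\norm\delta_\Sigma$. We claim that with probability at least $1-ce^{-t}$,
every $\delta\in T_s$ satisfies
\begin{gather*}
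\abs{\xi'A\delta}\le c\sqrt V\,W_A,\qquad \abs{m'\varepsilon\delta}\le c\norm mW_\Sigma,\qquad
\abs{\delta'A'\varepsilon\delta}\le c(sW_A+rW_\Sigma),\\
\abs{\xi'\varepsilon\delta-\E\xi'\varepsilon\delta}\le c\sqrt{nV}\,W_\Sigma,\qquad \abs{Y_\delta}\le cW_\Sigma .
\end{gather*}
Each follows from Lemma~\ref{lem:chaining} once we bound the increments. For the first two, this is immediate from \eqref{eq:regular}.
The third has increments
\[ (A\delta_1)'\varepsilon(\delta_1-\delta_2)+\{A(\delta_1-\delta_2)\}'\varepsilon\delta_2, \]
whose subgaussian norm is at most $cr\norm{\delta_1-\delta_2}_\Sigma+cs\norm{A(\delta_1-\delta_2)}$.
So we index it by $(r\Sigma^{1/2}\delta,sA\delta)$.

For the fourth, a net of the sphere and \eqref{eq:regular} show that each $\norm\zeta$ has $L_q$ norm at most $c(\sqrt n+\sqrt q)$.
In particular, the event $\{\norm\xi\le c\sqrt{nV}\}$ has probability at least $1-e^{-n}$. Multiply the process, which is
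linear in $\delta$, by the indicator of this event. Its $L_q$ norm is then at most $c\sqrt{nVq}\,\norm\delta_\Sigma$.
This follows from \eqref{eq:regular} for $q\le n$, and from $\abs{\xi'\varepsilon\delta}\le\norm\xi\norm{\varepsilon\delta}$ for $q>n$.

For the fifth, we follow \citet{liaw}. If $\norm\delta_\Sigma=1$ and $D=\abs{\norm{\varepsilon\delta}^2-n}$, then
$\abs{Y_\delta}\le\min(D/\sqrt n,\sqrt D)$, so $\norm{Y_\delta}_{\psi_2}\le c$. For two such vectors at $\Sigma$-distance $d$,
\[
\abs{Y_{\delta_1}-Y_{\delta_2}}\le\min\biggl\{
\frac{\abs{\inner{\varepsilon(\delta_1+\delta_2),\varepsilon(\delta_1-\delta_2)}}}{\norm{\varepsilon\delta_1}},\
\norm{\varepsilon(\delta_1-\delta_2)}\biggr\},
\]
and the inner product has mean zero. With probability at least $1-ce^{-q}$, the minimum is at most $c\sqrt q\,d$.
To see this, use the first entry when $q\le n/c$, where $\norm{\varepsilon\delta_1}\ge\sqrt n/2$ with that probability,
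and the second entry otherwise. In general, write $\delta_i=r_i\bar\delta_i$ with $\norm{\bar\delta_i}_\Sigma=1$ and $r_1\le r_2$. Then
\[ Y_{\delta_1}-Y_{\delta_2}=r_1(Y_{\bar\delta_1}-Y_{\bar\delta_2})-(r_2-r_1)Y_{\bar\delta_2}. \]
Both $r_1\norm{\bar\delta_1-\bar\delta_2}_\Sigma$ and $r_2-r_1$ are at most $\norm{\delta_1-\delta_2}_\Sigma$.
As $Y_\delta=0$ when $\norm\delta_\Sigma=0$, the claim follows.

Now $\norm{\varepsilon\delta}^2-n\norm\delta_\Sigma^2\ge-2\sqrt n\,s\abs{Y_\delta}$ on $T_s$. So, on the event above,
\eqref{eq:fp} implies that every $\delta\in T_s$ with $\norm\delta_H=r$ satisfies
\[
Q(\delta)\ge r^2-c\{sW_A+(1+\eta^{-1})rW_\Sigma\}\ge r^2/2,\qquad \abs{S(\delta)}\le r^2/4 .
\]
By convexity, any feasible deviation outside $T_s$ is $a\delta$ for such a $\delta$ and some $a>1$.
Its excess loss is at least $a^2r^2/2-ar^2/2>0$, so it is not a minimizer. \qed

\subsection{Recovering the earlier theorem}\label{sec:recover}
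\paragraph{The noise.}
Theorem~1 of \citet{hirshberg} allows two models. With iid subgaussian rows, \eqref{eq:regular} follows from the
inequalities of Hoeffding and Bernstein.

In the other model, the columns are independent, subgaussian and essentially spherical, and the squared norms of the
columns of $\varepsilon$ concentrate as gaussian ones do. Hoeffding's inequality again gives the first condition.
For the second, expand $\zeta'\varepsilon\delta$ as a double sum over columns. The centered diagonal part is bounded using
norm concentration, the triangle inequality in $L_q$, and Cauchy--Schwarz for the coefficients.
The off-diagonal part is four times the average, over all subsets of columns, of $\zeta_1'\zeta_2$.
Here $\zeta_1$ is the part of $\zeta$ from the subset and $\zeta_2$ is the part of $\varepsilon\delta$ from its complement.
These are independent subgaussian vectors, so conditioning on one gives
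$\norm{\zeta_1'\zeta_2}_{L_q}\le c\sqrt q(\sqrt n+\sqrt q)\norm\delta_\Sigma$.

\paragraph{The fixed point condition.}
Let $\sigma^2\ge\norm\Sigma$ be the noise level in that paper, and let $w/\sigma$ bound the width of
$\{\delta\in\Theta-\stheta:\norm\delta_\Sigma\le s\}$. For $v\ge1$ and a large constant $C$, the hypotheses there imply
\[
r^2\ge C\bigl[(1+\eta^{-2})v^2w^2+v^2VR+Rs^2+v(\norm m+\sqrt{nV})w\bigr]
\]
and $\sigma_{R+1}(A)w/\sigma\le cR(s+v\sqrt V)$, where $\sigma_{R+1}(A)$ is the $(R+1)$st singular value.
The term $Rs^2$ comes from the requirement $\eta_R>0$ there, and the square-root term is not needed.
The probability claimed there has exponent proportional to $t=\min(v^2w^2/s^2,v^2R,n)$, and we may assume $t\ge1$.

For this $t$, $W_\Sigma\le2vw$. Split $\delta_0+A\delta$ into its projection on the span of the constant vector and the top $R$
left singular vectors of $A$, and a remainder. This bounds the width in $W_A$ by
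$\sqrt{R+1}\,r+\sigma_{R+1}(A)w/\sigma\le c\sqrt R\,r$. Therefore
\[
(\sqrt V+s)W_A\le cr\bigl(v\sqrt{VR}+s\sqrt R+vw\bigr)\le cr^2/\sqrt C .
\]
The other terms in \eqref{eq:fp} are at most $cr^2/C$. So \eqref{eq:fp} holds for large $C$.

\section{Lemmas}\label{sec:lemmas}
These are the published results used above.

\begin{lemma}[{\citealp[Theorem 1.1]{gordon}}]\label{lem:gordon}
Let $(Y_{ij})$ and $(Z_{ij})$ be finite centered gaussian arrays with $\E Y_{ij}Y_{kl}\ge\E Z_{ij}Z_{kl}$ for all indices,
and with equality when $i=k$. Then for any constants $c_{ij}$,
\[ \E\min_i\max_j(Y_{ij}+c_{ij})\ge\E\min_i\max_j(Z_{ij}+c_{ij}). \]
\end{lemma}

\begin{lemma}[{\citealp{gromov}; \citealp[Theorem 1.1]{klartag}}]\label{lem:waist}
Let $f:\R^N\to\R^k$ be continuous, with $k\le N$, and let $\omega$ be standard gaussian in $\R^N$.
There is a level set $S$ of $f$ such that $P\{\operatorname{dist}(\omega,S)\le r\}\ge P(\chi_k^2\le r^2)$ for all $r>0$,
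where $\chi^2_k$ is chi-squared with $k$ degrees of freedom.
\end{lemma}

\begin{lemma}[{\citealp[Proposition VI.2.2]{ekeland}; \citealp[Theorem 1.3]{villani}}]\label{lem:convex}
(a) A continuous, strongly convex-concave function on a product of nonempty closed convex subsets of Hilbert spaces has a saddle point.

(b) Let $\Phi\ge0$ be lower semicontinuous on a product of Polish spaces. The minimum of $\E\Phi(x,\omega)$ over couplings of two
given laws is attained. It equals the supremum of $\E f_1(x)+\E f_2(\omega)$ over bounded continuous functions with
$f_1(x)+f_2(\omega)\le\Phi(x,\omega)$ everywhere.
\end{lemma}

\begin{lemma}[{\citealp[Theorem 2.2]{pisier}}]\label{lem:pisier}
An integrable, locally Lipschitz function $f$ of a standard gaussian vector satisfies
$\norm{f-\E f}_{L_q}\le c\sqrt q\,(\E\norm{\nabla f}^q)^{1/q}$ for $q\ge2$.
\end{lemma}

\begin{lemma}[{\citealp[Theorems 8.5.5 and 8.6.1]{vershynin}}]\label{lem:chaining}
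Let $(Y_x)$ be a separable process on a bounded set $S\ni0$ in Euclidean space, with $Y_0=0$ and
$\norm{Y_x-Y_y}_{\psi_2}\le\norm{x-y}$. With probability at least $1-2e^{-t}$,
$\sup_S\abs{Y_x}\le c\{\width(S)+\sqrt t\rad(S)\}$.
\end{lemma}

\section{Proofs for the Synthetic Control Estimator}
We prove Corollary~\ref{cor:sc}. Here $\Sigma=\sigma^2I$, $\psi=0$ and $\sigma_0^2=\sigma^2/p_e$.
Given the pre-treatment data, $\hat\tau-\tau$ is normal with mean $b_e-a_e'\htheta$ and variance $\hat\alpha^2$.
Also $(a_e'\delta)^2\le\lev\cdot\norm\delta_H^2$ for all $\delta$. In each part, it suffices to show that this conditional mean
and standard deviation differ from the stated ones by a vanishing fraction of the stated standard deviation.

For (a), the noise is regular with scale $V=\sigma^2/p_{eff}$. The hypotheses give $1/2\le p_{eff}=o(n/\log2p)$.
So Example~\ref{ex:l1}, with the conclusion $\htheta-\stheta\in T_s$ proved above, yields
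$\norm{\htheta-\stheta}_H^2/V=O_P\{(np_{eff}\log2p)^{1/2}\}$. Hence
\[
\{a_e'(\htheta-\stheta)\}^2+(\hat\alpha-\sqrt V)^2\le(\lev+1/n)\norm{\htheta-\stheta}_H^2=o_P(V).
\]

For (b), we have $s_0=O(\alpha/\sqrt n)$ and $\width(\mathcal D)\le\sqrt p\,s_0$, and Lemma~\ref{lem:basic} gives $\chi=O(p/n)$.
By Case~I of Theorem~\ref{thm:refined}, $\hat\alpha/\alpha\to1$ in probability and
$\E\norm{\htheta-\theta^\star}_H=O\{(1+p/n)\alpha\}$. So $a_e'(\htheta-\theta^\star)=o_P(\alpha)$.

It remains to bound the variance of $a_e'\theta^\star$. The quadratic part of \eqref{eq:surrogate} has matrix
$H_\star=A'(I+\chi\Omega)^{-1}A+(\lambda+\rho)\Sigma$, and $\norm\delta_H^2=O(1+\chi)\,\delta'H_\star\delta$.
Comparing the optimality conditions at two values of $\omega$ gives
\[
(\Delta\theta'H_\star\Delta\theta)^{1/2}\le\alpha\phi\norm{\Delta g}+\beta\lambda^{-1/2}\norm{\Delta h}=O(\alpha)\norm{\Delta\omega}.
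\]
By Lemma~\ref{lem:pisier}, $\var(a_e'\theta^\star)=O\{\lev\cdot(1+\chi)\alpha^2\}=o(\alpha^2)$. \qed

\end{document}
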